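\documentclass[twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Sn}{\mathbb{S}^{n}}
\DeclareMathOperator{\Ent}{Ent}

\title[Hypercontractivity of the Poisson semigroup on the $n$-sphere]{Hypercontractivity of the Poisson semigroup\\ on the $n$-sphere: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frank and Ivanisvili proved that for $n\leq 3$ the operator $e^{-t\sqrt{-\Delta}}$ on the $n$-sphere is a contraction from $L^{p}$ to $L^{q}$ exactly when $e^{-t\sqrt{n}} \leq \sqrt{\frac{p-1}{q-1}}$, and that this criterion breaks down in high dimensions. We give a short, self-contained proof. It needs neither the sharp Hardy--Littlewood--Sobolev inequality nor asymptotics of orthogonal polynomials.
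\end{abstract}

\keywords{Hypercontractivity, Poisson semigroup, log Sobolev inequality}
\subjclass[2020]{39B62, 42B35, 47A30}

\maketitle

\section{Introduction}
\subsection{The Poisson semigroup on $\Sn$}
Equip the unit sphere $\Sn\subset\mathbb{R}^{n+1}$ with its rotation invariant probability measure $\sigma$. Write $\|\cdot\|_{p}$ for the norm of $L^{p}(\sigma)$ and $\langle\cdot,\cdot\rangle$ for the inner product of $L^{2}(\sigma)$. The Laplace--Beltrami operator $\Delta$ has eigenvalue $-k(k+n-1)$ on spherical harmonics $H_{k}$ of degree $k$, so
$$
e^{-t\sqrt{-\Delta}}\sum_{k\geq 0}H_{k}=\sum_{k\geq 0}e^{-t\sqrt{k(k+n-1)}}H_{k}.
$$

Sharp hypercontractivity of the heat semigroup is due to Rothaus \cite{Ro} and Weissler \cite{We} on the circle, and to Mueller and Weissler \cite{MW} for $n\geq 2$. The latter authors asked about the Poisson semigroups $\sum r^{k}H_{k}$ and $e^{-t\sqrt{-\Delta}}$, which agree on the circle and were treated there in \cite{We}. Janson \cite{Ja} ($n=2$) and Beckner \cite{Be} (all $n$) answered the question for the first. For the second, Frank and Ivanisvili \cite{FI} obtained the following theorem, with the last assertion stated for $q>2$.

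\begin{theorem}\label{mth}
For $1<p<q<\infty$, $n\geq 1$ and $t\geq 0$ consider the conditions
\begin{align*}
\textup{(i)}\;\; \| e^{-t\sqrt{-\Delta}} f\|_{q} \leq \|f\|_{p} \quad \text{for all}\ f,
\qquad\qquad \textup{(ii)}\;\; e^{-t\sqrt{n}} \leq \sqrt{\frac{p-1}{q-1}}.
\end{align*}
Then \textup{(i)} implies \textup{(ii)}, and for $n\leq 3$ the two are equivalent. On the other hand, there is $n_{0}=n_{0}(p,q)\geq 4$ such that, for every $n\geq n_{0}$, \textup{(i)} fails at the time $t$ which gives equality in \textup{(ii)}.
\end{theorem}

In \cite{FI} the failure in high dimensions comes from the convergence of Gegenbauer to Hermite polynomials and from Larsson-Cohn's asymptotics for the $L^{p}$ norms of the latter \cite{LC}. Hormozi and Zhu \cite{HZ} replaced these asymptotics by duality and Gaussian hypercontractivity, and treated the Gegenbauer-to-Hermite limit for all $1<p<q$. We avoid that limit altogether by testing (i) on the single function $(\xi_{1}+i\xi_{2})^{n-3}$. Such harmonics are classical test functions in fixed dimension \cite{So}; here the degree is tied to the dimension.

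For $n\leq 3$ we keep the strategy of \cite{FI}, which is to compare eigenvalues with those in Beckner's conformal log Sobolev inequality and then apply the method of Gross \cite{Gr}. The comparison now takes a few lines and includes $n=1$. If Beckner's inequality is quoted, as it is in \cite{FI}, the proof ends with Section~\ref{counter}.

Beckner's inequality is, however, the deep ingredient: it was derived from Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Li}. In Section~\ref{conf} we prove it directly. We borrow from Frank and Lieb \cite{FL} the idea of normalizing the center of mass, as Hersch \cite{He} did, and then varying along the coordinate functions. Hang and Wang \cite{HW} simplified that method by showing that subcritical optimizers approach constants. Our version applies two elementary estimates to a minimizing sequence, and needs no optimizers, compact embeddings or rearrangements.

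Remark~\ref{four} shows that the range $n\leq 3$ cannot be enlarged. We do not determine the optimal time for $n\geq 4$.

\section{Proof of Theorem~\ref{mth}}

Throughout we put $A=\sqrt{-\Delta/n}$ and $s=t\sqrt{n}$. Then $e^{-t\sqrt{-\Delta}}=e^{-sA}$, the eigenvalues of $A$ are
$$
a_{k}=\sqrt{\frac{k(k+n-1)}{n}},
$$
and (ii) reads $q\leq 1+(p-1)e^{2s}$. Integrals without a specified measure are taken with respect to $\sigma$ in each variable.

\subsection{Necessity: $\textup{(i)} \Rightarrow \textup{(ii)}$}
This is the usual second order test. By Taylor's formula,
$\|1+\varepsilon\xi_{1}\|_{r}=1+\frac{r-1}{2}\varepsilon^{2}\|\xi_{1}\|_{2}^{2}+O(\varepsilon^{3})$ for $r>1$. Since $e^{-sA}(1+\varepsilon\xi_{1})=1+e^{-s}\varepsilon\xi_{1}$, letting $\varepsilon\to 0$ in (i) gives $(q-1)e^{-2s}\leq p-1$.

\subsection{Sufficiency: $\textup{(ii)} \Rightarrow \textup{(i)}$ for $n\leq 3$}\label{suff}
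Write $\Ent(F)=\int F\ln F-(\int F)\ln\int F$. The following inequality from \cite{Be} is proved in Section~\ref{conf}.

\begin{lemma}[Beckner]\label{beck}
For every $n\geq 1$ and every smooth $u=\sum_{k}H_{k}\geq 0$,
$$
\Ent(u^{2})\leq 2\sum_{k\geq 0}b_{k}\|H_{k}\|_{2}^{2},
\qquad\text{where}\quad b_{k}=\sum_{m=0}^{k-1}\frac{n}{2m+n}.
$$
\end{lemma}

We claim that $b_{k}\leq a_{k}$ if $n\leq 3$. As $b_{k}$ is nondecreasing in $n$ and $a_{k}^{2}=k+k(k-1)/n$ is nonincreasing, we may take $n=3$. Then $b_{0}=a_{0}$, $b_{1}=a_{1}$ and $b_{2}=8/5<\sqrt{8/3}=a_{2}$. Since $\sqrt{(k+1)^{2}-1}$ has derivative at least $1$ in $k$, we have for $k\geq 2$
$$
b_{k+1}-b_{k}\leq \tfrac{3}{7}<\tfrac{1}{\sqrt{3}}\leq a_{k+1}-a_{k}.
$$
This proves the claim. Hence, for $n\leq 3$ and smooth $u\geq 0$,
\begin{align}\label{lsi}
\Ent(u^{2})\leq 2\langle u,Au\rangle.
\end{align}

We recall how Gross's argument \cite{Gr} turns (\ref{lsi}) into (i). By subordination, $e^{-sA}$ is an average of heat operators, so for $s>0$ it has a symmetric nonnegative kernel $P_{s}$ of mass one. In particular $|e^{-sA}f|\leq e^{-sA}|f|$, and by density we may take $f$ smooth and positive. Put $g=e^{-sA}f$ and $r=1+(p-1)e^{2s}$. Differentiation and (\ref{lsi}) give
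\begin{align}
\|g\|_{r}^{r}\,\frac{d}{ds}\ln\|g\|_{r}
&=\frac{2(r-1)}{r^{2}}\Ent(g^{r})-\langle g^{r-1},Ag\rangle \label{der}\\
&\leq\frac{4(r-1)}{r^{2}}\langle g^{r/2},Ag^{r/2}\rangle-\langle g^{r-1},Ag\rangle\leq 0. \notag
\end{align}
The last step is the Stroock--Varopoulos inequality. To verify it, apply Cauchy--Schwarz to $\int_{\beta}^{\alpha}\tau^{r/2-1}d\tau$, which gives
$$
\frac{4(r-1)}{r^{2}}(\alpha^{r/2}-\beta^{r/2})^{2}\leq(\alpha-\beta)(\alpha^{r-1}-\beta^{r-1}),\qquad \alpha,\beta>0,\ r>1.
$$
Then set $\alpha=g(\xi)$, $\beta=g(\eta)$, integrate against $P_{h}(\xi,\eta)/(2h)$ and let $h\to 0$. Thus $\|g\|_{r}$ is nonincreasing in $s$. Since (ii) means $q\leq r$, we obtain $\|g\|_{q}\leq\|g\|_{r}\leq\|f\|_{p}$.

\subsection{A counterexample in high dimensions}\label{counter}
Fix $s$ by $q=1+(p-1)e^{2s}$; it does not depend on $n$. For $n\geq 4$ let $d=n-3$ and
$$
f(\xi)=(\xi_{1}+i\xi_{2})^{d},
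$$
a spherical harmonic of degree $d$. Under $\sigma$, the variable $\tau=\xi_{1}^{2}+\xi_{2}^{2}$ has density $\frac{n-1}{2}(1-\tau)^{d/2}$ on $[0,1]$, so
$$
\|f\|_{r}^{r}=\frac{n-1}{2}\int_{0}^{1}\big(\tau^{r}(1-\tau)\big)^{d/2}d\tau .
$$
The $L^{d/2}[0,1]$ norm of a continuous function tends to its supremum norm as $d\to\infty$. Therefore
$$
\lim_{n\to\infty}\|f\|_{r}^{2/d}=M_{r}:=\max_{0\leq\tau\leq 1}\tau(1-\tau)^{1/r}.
$$
Here $M_{q}>M_{p}$, because $(1-\tau)^{1/q}>(1-\tau)^{1/p}$ for $0<\tau<1$. As $a_{d}\leq\sqrt{2d}$, it follows that
$$
\left(\frac{\|e^{-sA}f\|_{q}}{\|f\|_{p}}\right)^{2/d}
=e^{-2sa_{d}/d}\,\frac{\|f\|_{q}^{2/d}}{\|f\|_{p}^{2/d}}\longrightarrow\frac{M_{q}}{M_{p}}>1 .
$$
So (i) fails for all large $n$. Since $|e^{-sA}f|\leq e^{-sA}|f|$, it also fails for the nonnegative function $|f|$. \qed

\subsection{The conformal log Sobolev inequality}\label{conf}
It remains to prove Lemma~\ref{beck}. Below, $c$ and $C$ denote positive constants depending only on $n$.

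For fixed $\xi$, the distance $\rho=|\xi-\eta|$ has density $\omega_{n}\rho^{n-1}(1-\rho^{2}/4)^{n/2-1}$ on $(0,2)$, where $\omega_{n}$ is a constant. Let $K(\xi,\eta)=\frac{n}{2\omega_{n}}|\xi-\eta|^{-n}$. Then
\begin{align}\label{kappa}
\kappa(\rho):=\int_{|\xi-\eta|>\rho}K\,d\sigma(\eta)=-\frac{n}{2}\ln\rho+\mathrm{const}+o(1)\qquad\text{as}\ \rho\to 0,
\end{align}
and for all $\rho>0$
\begin{align}\label{tail}
\kappa(\rho)\geq-\frac{n}{2}\ln\rho-C,\qquad \int_{|\xi-\eta|>\rho}K^{2}\,d\sigma(\eta)\leq C\rho^{-n}.
\end{align}
For real Lipschitz functions $u$ define
$$
Bu(\xi)=\int K(\xi,\eta)\big(u(\xi)-u(\eta)\big)\,d\sigma(\eta),\qquad
E(u)=\iint K\,\big(u(\xi)-u(\eta)\big)^{2}.
$$
The integrals converge absolutely, $B$ is symmetric, and $E(u)=2\langle u,Bu\rangle$. Put
$$
D(u)=E(u)-\int u^{2}\ln u^{2}.
$$

For $z\in\mathbb{R}^{n+1}$ with $|z|<1$ let
$$
\Phi_{z}(\xi)=z-\frac{1-|z|^{2}}{|\xi-z|^{2}}(\xi-z),\qquad
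w_{z}(\xi)=\left(\frac{1-|z|^{2}}{|\xi-z|^{2}}\right)^{n/2},\qquad
u_{z}=w_{z}\cdot(u\circ\Phi_{z}).
$$
The point $\Phi_{z}(\xi)$ is the other end of the chord from $\xi$ through $z$, so $\Phi_{z}$ is an involution of $\Sn$. The distance formula for inversions gives
\begin{align}\label{dist}
|\Phi_{z}(\xi)-\Phi_{z}(\eta)|^{n}=w_{z}(\xi)w_{z}(\eta)|\xi-\eta|^{n}.
\end{align}
Thus $\Phi_{z}$ stretches lengths by $w_{z}^{2/n}$, its Jacobian is $w_{z}^{2}$, and $\|u_{z}\|_{2}=\|u\|_{2}$. The next lemma is known (see \cite{Be, FKT}); both parts follow from one identity.

\begin{lemma}\label{inv}
We have $D(u_{z})=D(u)$, and $B$ acts as multiplication by $b_{k}$ on spherical harmonics of degree $k$.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_{z}$ and $w=w_{z}$. Fix $\xi$ and let $\Omega_{\rho}$ be the image of $\{\eta:|\xi-\eta|>\rho\}$ under $\Phi$. By (\ref{dist}) and a change of variables,
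\begin{align*}
\int_{|\xi-\eta|>\rho}K(\xi,\eta)\big(u_{z}(\xi)-u_{z}(\eta)\big)\,d\sigma(\eta)
&=w(\xi)\int_{\Omega_{\rho}}K(\Phi\xi,\eta)\big(u(\Phi\xi)-u(\eta)\big)\,d\sigma(\eta)\\
&\quad+u_{z}(\xi)\Big(\kappa(\rho)-\int_{\Omega_{\rho}}K(\Phi\xi,\eta)\,d\sigma(\eta)\Big).
\end{align*}
As $\rho\to 0$, the complement of $\Omega_{\rho}$ lies between two caps about $\Phi\xi$ with radii $(1+o(1))\rho\,w(\xi)^{2/n}$. By (\ref{kappa}) the last bracket tends to $\ln w(\xi)$, and so
\begin{align}\label{cov}
Bu_{z}=(Bu)_{z}+u_{z}\ln w .
\end{align}
Hence $E(u_{z})=E(u)+\int u_{z}^{2}\ln w^{2}$. The integral $\int u^{2}\ln u^{2}$ changes by the same amount, which proves $D(u_{z})=D(u)$.

By the Funk--Hecke theorem for the truncated kernels, $B$ acts on harmonics of degree $k$ as a scalar $\beta_{k}$. Take $z=\theta e_{1}$ and $Y=\operatorname{Re}(\xi_{1}+i\xi_{2})^{k}$. This harmonic is orthogonal to polynomials of degree less than $k$, and $\langle\xi_{1}^{k},Y\rangle>0$. By the binomial series, the coefficient of $\theta^{k}$ in
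$$
w^{\gamma}=(1-\theta^{2})^{\gamma n/2}(1-2\theta\xi_{1}+\theta^{2})^{-\gamma n/2}
$$
is $Q(\gamma)\xi_{1}^{k}$ plus terms of lower degree, where $Q(\gamma)=\frac{1}{k!}\prod_{m=0}^{k-1}(\gamma n+2m)$. Now (\ref{cov}) with $u=1$ says that $Bw=w\ln w=\partial_{\gamma}w^{\gamma}|_{\gamma=1}$. Pairing with $Y$ and comparing coefficients of $\theta^{k}$, we get $\beta_{k}=Q'(1)/Q(1)=b_{k}$.
\end{proof}

Let $\mathcal{U}$ be the set of Lipschitz functions $u\geq 0$ with $\|u\|_{2}=1$. By Lemma~\ref{inv} and homogeneity, Lemma~\ref{beck} will follow once we show that
$$
\mu:=\inf_{u\in\mathcal{U}}D(u)\geq 0.
$$
We bound $D(u)$ from below in two ways, in terms of the variance $V(u)=1-(\int u)^{2}$. The first bound uses a cutoff radius depending on the value of the function, in the spirit of \cite{Hed, SV}. The second uses the IMS localization formula.

\begin{lemma}\label{two}
Let $u\in\mathcal{U}$.
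\begin{enumerate}
\item[(a)] We have $D(u)\geq-C\sqrt{V(u)}$. In particular, $\mu$ is finite.
\item[(b)] If $\int\xi\,u^{2}=0$, then $D(u)\geq\mu+c\,V(u)^{3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v=(u-1)_{+}$. Since $\int u\leq 1$, we have $\|v\|_{2}^{2}\leq V(u)\leq 1$. Moreover,
$$
E(u)\geq E(v)=2\iint K\,\big(v(\xi)-v(\eta)\big)_{+}^{2}.
$$
If $v(\xi)>0$, keep only those $\eta$ with $|\xi-\eta|>\rho:=v(\xi)^{-2/n}$, and use that $(\alpha-\beta)_{+}^{2}\geq\alpha^{2}-2\alpha\beta$ for $\alpha,\beta\geq 0$. By Cauchy--Schwarz and (\ref{tail}), the integral in $\eta$ is at least
$$
\kappa(\rho)v(\xi)^{2}-C\rho^{-n/2}v(\xi)\|v\|_{2}\geq v(\xi)^{2}\ln v(\xi)-Cv(\xi)^{2}.
$$
Thus $E(u)\geq\int v^{2}\ln v^{2}-C\|v\|_{2}^{2}$. Finally, $u^{2}\ln u^{2}-v^{2}\ln v^{2}$ is nonpositive where $u\leq 1$, and elsewhere it equals
$$
2v^{2}\ln(1+1/v)+2(1+2v)\ln(1+v)\leq 4v+4v^{2}.
$$
Hence $D(u)\geq-C\|v\|_{2}\geq-C\sqrt{V(u)}$.

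(b) Let $N=2(n+1)$ and $0\leq\varepsilon\leq\frac12$. Let $\chi$ run through the $N$ functions $\sqrt{1\pm\varepsilon\xi_{j}}$, and denote the average over them by $\mathbb{E}$. The hypothesis ensures that every $\chi u$ lies in $\mathcal{U}$. Since $\mathbb{E}\chi^{2}=1$,
\begin{align*}
\mathbb{E}\big((\chi u)(\xi)-(\chi u)(\eta)\big)^{2}&=\big(u(\xi)-u(\eta)\big)^{2}+u(\xi)u(\eta)\,\mathbb{E}\big(\chi(\xi)-\chi(\eta)\big)^{2},\\
\mathbb{E}\,(\chi u)^{2}\ln(\chi u)^{2}&=u^{2}\ln u^{2}+u^{2}\,\mathbb{E}\,\chi^{2}\ln\chi^{2}.
\end{align*}
From $\chi^{2}\geq 1-\varepsilon$ and $(1+x)\ln(1+x)+(1-x)\ln(1-x)\geq x^{2}$ we get, respectively,
$$
\mathbb{E}\big(\chi(\xi)-\chi(\eta)\big)^{2}\leq\frac{\varepsilon^{2}}{N}\,\frac{1-\xi\cdot\eta}{1-\varepsilon},
\qquad
\mathbb{E}\,\chi^{2}\ln\chi^{2}\geq\frac{\varepsilon^{2}}{N}.
$$
Therefore
\begin{align}\label{ims}
\mu\leq\mathbb{E}D(\chi u)\leq D(u)+\frac{\varepsilon^{2}}{N}\Big(\frac{I}{1-\varepsilon}-1\Big),
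\qquad I:=\iint K\,(1-\xi\cdot\eta)\,u(\xi)u(\eta).
\end{align}
Since $b_{1}=1$, we have $\int K\,(1-\xi\cdot\eta)\,d\sigma(\eta)=\sum_{j}\xi_{j}B\xi_{j}=1$. It follows that $\delta:=\min K$ lies in $(0,1]$ and that
\begin{align*}
1-I&=\frac12\iint K\,(1-\xi\cdot\eta)\big(u(\xi)-u(\eta)\big)^{2}\\
&\geq\frac{\delta}{2}\iint(1-\xi\cdot\eta)\big(u(\xi)-u(\eta)\big)^{2}
=\delta\Big(V(u)+\Big|\int\xi\,u\Big|^{2}\Big).
\end{align*}
Choose $\varepsilon=\delta V(u)/2$. Then $I\leq 1-2\varepsilon\leq(1-\varepsilon)^{2}$, and (\ref{ims}) gives $\mu\leq D(u)-\varepsilon^{3}/N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{beck}]
For $u\in\mathcal{U}$, the map $z\mapsto\int\xi\,u_{z}^{2}=\int\Phi_{z}\,u^{2}$ extends continuously to the closed unit ball and is the identity on its boundary. Indeed, $\Phi_{z}(\xi)\to\zeta$ as $z\to\zeta\in\Sn$ for every $\xi\neq\zeta$. By Brouwer's theorem this map has a zero in the open ball.

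In view of Lemma~\ref{inv}, we can therefore choose $u_{j}\in\mathcal{U}$ with $D(u_{j})\to\mu$ and $\int\xi\,u_{j}^{2}=0$. Lemma~\ref{two}(b) forces $V(u_{j})\to 0$, and then Lemma~\ref{two}(a) gives $\mu\geq 0$.
\end{proof}

This completes the proof of Theorem~\ref{mth}.

\begin{remark}\label{four}
In every dimension $n\geq 4$, \textup{(ii)} does not imply \textup{(i)} when $p=2$ and $q>2$ is close enough to $2$. To see this, let $w=w_{\theta e_{1}}=\sum_{k}H_{k}$. Since $\|w\|_{2}=1$ and $D(w)=D(1)=0$,
$$
\Ent(w^{2})-2\langle w,Aw\rangle=2\sum_{k\geq 2}(b_{k}-a_{k})\|H_{k}\|_{2}^{2}.
$$
As $\theta\to 0$, the expansion in the proof of Lemma~\ref{inv} gives $\|H_{2}\|_{2}^{2}\sim c\,\theta^{4}$. The terms with $k\geq 3$ contribute $O(\theta^{6})$, because $a_{k},b_{k}\leq k$ and $w$ is within $O(\theta^{3})$ of a quadratic polynomial in the $C^{1}$ norm. For $n\geq 4$ we have $b_{2}=\frac{2n+2}{n+2}>\sqrt{\frac{2n+2}{n}}=a_{2}$. Hence, for small $\theta>0$, the derivative in \textup{(\ref{der})} with $f=w$ and $p=2$ is positive at $s=0$.
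\end{remark}

\end{document}
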